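\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bB}{\mathbf B}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{trace}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Sharp dimension thresholds for conditional moments\\ given random projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given most $p$-dimensional projections, the first two conditional moments of a high-dimensional random vector are nearly Gaussian. Steinberger and Leeb proved this in dimension $d$ with an error bound of order $p/\log d$. We replace that bound by a negative power of $d$, under weaker assumptions, and show that their assumptions do not allow $p$ to be of larger order than $\log d$. For independent components with bounded densities and twelve bounded moments, and for all log-concave vectors, we obtain the sharp ranges $p=o(d^{1/2})$ for the conditional mean and $p=o(d^{1/3})$ for the conditional second moment. For log-concave vectors, the conditional variance is nearly constant whenever $p=o(d/\log d)$, and this range is also sharp.
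\end{abstract}

\section{Introduction}

\subsection{Informal summary}

Linear submodels and inverse regression methods are usually justified by assuming that a random vector, given some of its linear combinations, has a linear mean and a constant variance. Hall and Li \cite{HL} discovered that the first property holds approximately for most one-dimensional projections of a high-dimensional vector, and Leeb \cite{Leeb} established the second. Steinberger and Leeb \cite{SL} gave non-asymptotic bounds for $p$-dimensional projections of a $d$-vector. These appear to be the best published bounds, and they are informative only if $p/\log d$ is small.

Section 3.2 of \cite{SL} raises three questions. Are the rates optimal? Can $p$ be larger, given that sub-Gaussian tails improve the rate there but not the range? Can the measure of the exceptional set of projections be made smaller than any power of $d$? (For the conditional mean, first results on the last question are announced there.)

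We answer these questions. The rate is polynomial without any additional tail assumption. The logarithmic range cannot be enlarged under the general assumptions of \cite{SL}. But for the main example of that paper, vectors with independent components, the range is polynomial and the exceptional sets are smaller than any power of $d$. The same holds for log-concave vectors. We determine the exponents in both cases.

A related literature studies the law of the projection itself; see \cite{Meckes,Reeves} for growing $p$ and \cite{BCG,Hu} for fast rates when $p=1$. Our quantities involve the $d-p$ unobserved directions and are not normalized by their number.

Section~\ref{results} contains the upper bounds and Section~\ref{examples} the matching examples. The main arguments are in Section~\ref{proofs}, and the remaining proofs are in the appendices.

\subsection{Outline of results}

Unless stated otherwise, $Z$ is a random $d$-vector with a Lebesgue density, $\E Z=0$ and $\E ZZ'=I$. We write $|\cdot|$ for the Euclidean norm of vectors, matrices and tensors, $\|\cdot\|$ for the spectral norm, and $\|\cdot\|_r$ for the $L^r$-norm of a random variable. For a $d\times p$ matrix $B$ with orthonormal columns, $1\le p<d$, put $P=BB'$, $Q=I-P$ and
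\begin{align*}
m_B&=\E[Z\mid B'Z]-PZ,\\
\Delta_B&=\E[ZZ'\mid B'Z]-(Q+PZZ'P),\\
V_B&=\Var[Z\mid B'Z]-Q=Q\Delta_BQ-m_Bm_B'.
\end{align*}
All three vanish for Gaussian $Z$. Set $\cE_1(B)=\E|m_B|$ and $\cE_2(B)=\E\|\Delta_B\|$. Let $\nu$ be the uniform distribution on the set of such matrices, and let $\bB\sim\nu$ be independent of $Z$.

Theorem 2.1 of \cite{SL} bounds
\begin{equation}\label{target}
\sup_{B\in\mathbb G}\P(|m_B|>t)\qquad\text{and}\qquad\sup_{B\in\mathbb G}\P(\|\Delta_B\|>t)
\end{equation}
by $t^{-1}d^{-a}+Cp/\log d$, for a set with $\nu(\mathbb G^c)\le Ce^{Cp}d^{-a}$. Here $a<1/6$ for the mean and $a<\xi/5$ for the second moment, where $\xi\le1/2$ is a parameter of the assumptions. We show that the errors tend to zero in the following ranges, and that none of the ranges can be enlarged in order.
\begin{center}
\begin{tabular}{lll}
Assumption & Quantity & Range\\ \hline
those of \cite{SL} & $m_B,\ \Delta_B,\ V_B$ & $p\le c\log d$\\
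independent components, or log-concave & $m_B$ & $p=o(d^{1/2})$\\
independent components, or log-concave & $\Delta_B$ & $p=o(d^{1/3})$\\
log-concave & $V_B$ & $p=o(d/\log d)$
\end{tabular}
\end{center}
The second moment breaks down first because it contains the block $Q\Delta_BP=m_B(PZ)'$, whose norm is about $\sqrt p\,|m_B|$.

\section{Results}\label{results}

Let $Z_1,Z_2,\dots$ be independent copies of $Z$ and let $S_k=(Z_i'Z_l/d)_{i,l=1}^k$. We use two conditions, with constants $\alpha,D\ge1$.
\begin{description}
\item[(m$_q$)] $\E\|\sqrt d\,(S_2-I)\|^q\le\alpha$.
\item[(s)] $\P(|Z_1-Z_2|\le s\sqrt d)\le(Ds)^{d/2}$ for all $s>0$.
\end{description}
If some $n\ge d/2$ components of $Z$ have a joint density bounded by $D_0^n$, $D_0\ge1$, then (s) holds with $D=6D_0$. Indeed, an $n$-dimensional ball of radius $s\sqrt d$ has volume at most $(6s)^n$.

Let $\kappa_3,\kappa_4$ be the third and fourth cumulant tensors of $Z$. Write $\|\kappa\|_{i|l}$ for the spectral norm of a tensor arranged as a $d^i\times d^l$ matrix, and put
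\[
\lambda=\max\big\{d^{-1/2}\|\kappa_3\|_{1|2},\ d^{-1}\|\kappa_4\|_{1|3},\ d^{-1}\|\kappa_4\|_{2|2}\big\}.
\]

\begin{theorem}\label{general}
Assume (s). There are $c=c(D)>0$ and $C=C(\alpha)$ such that the following holds for $p\le c\log d$ and $u\ge1$.

(i) Under (m$_4$), $\ \nu\{\cE_1>Cup\,d^{-1/4}\}\le u^{-2}$.

(ii) Under (m$_6$), $\ \nu\{\cE_2>C(\lambda p\log d+up^{3/2}d^{-1/4})\}\le u^{-2}+d^{-1}$.
\end{theorem}

For comparison we recall the assumptions of \cite{SL}, in which $\beta>0$ and $0<\xi\le1/2$. Monomials are in the entries of the symmetric matrix $S_k-I$.
\begin{description}
\item[(b1a)] $\E\|\sqrt d\,(S_k-I)\|^q\le\alpha$ for some $q\in[2k+1,2k+3/2]$.
\item[(b1b)] Let $G$ be a monomial of degree $g\le2k$. If $G$ is a product of squares of distinct entries above the diagonal, then $|d^{g/2}\E G-1|\le\beta d^{-\xi}$. If some entry occurs in $G$ exactly once, then $|d^{g/2}\E G|\le\beta d^{-\xi}$.
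\item[(b1c)] If $G=Z_1'Z_2\,Z_2'Z_3\cdots Z_g'Z_1/d^g$, and if the monomial $H$ involves each of $Z_1,\dots,Z_g$ and has degree $h$ with $2\le h<g\le k$, then $|d^g\E GH|\le\beta d^{-\xi}$.
\item[(b2)] After any rotation, the first $d-k+1$ components of $Z$ have a density bounded by $\binom d{k-1}^{1/2}D^{d-k+1}$.
\end{description}

\begin{corollary}\label{cor}
Let $p\le c\log d$. The constants $c,C$ depend only on $\alpha,\beta,D$.

(i) Under (b1a) and (b2) with $k=2$, there is a set with $\nu(\mathbb G^c)\le d^{-1/6}$ for which the first quantity in \eqref{target} is at most $Ct^{-1}p\,d^{-1/6}$ for all $t>0$.

(ii) Under (b1a)--(b1c) and (b2) with $k=4$, we have $\lambda\le Cd^{-\xi/4}$. There is a set with $\nu(\mathbb G^c)\le3d^{-1/4}$ for which both quantities in \eqref{target} are at most $Ct^{-1}d^{-\xi/4}\log^2d$ for all $t>0$.
\end{corollary}

Thus the term $p/\log d$ disappears and all exponents improve. Condition (b1b), which \cite{SL} also imposes for the mean, is not needed there.

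For larger $p$ we consider two classes of distributions, with a constant $L\ge1$.
\begin{description}
\item[(I)] The components of $Z$ are independent, and their densities and twelfth moments are bounded by $L$.
\item[(P)] Condition (s) holds with $D=L$, and $\Var f(Z)\le L\,\E|\nabla f(Z)|^2$ for all locally Lipschitz $f$.
\end{description}
Example 3.1 of \cite{SL} uses (I) for the mean, and twenty moments for the second moment. Every standardized log-concave vector satisfies (P) with a universal $L$. Its density is at most $C^d$ by the slicing theorem of Klartag and Lehec \cite{KL}. Its Poincar\'e constant is bounded by the recent solution of the Kannan--Lov\'asz--Simonovits conjecture \cite[Theorem 1.1]{BKL}, which builds on work of Song and Zhang. Only our statements about log-concave vectors use these two results.

\begin{theorem}\label{sharp}
Assume (I) or (P). There are $c,C>0$, depending only on $L$, such that for $2\le r\le d^{1/5}$ and $rp\le c\sqrt d$,
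\[
\|\cE_1(\bB)\|_r\le Cr^2\frac p{\sqrt d},\qquad
\|\cE_2(\bB)\|_r\le Cr^2\,\frac{p^{3/2}+\sqrt{p\log d}}{\sqrt d}.
\]
\end{theorem}

The choice $r=2$ gives the ranges $o(d^{1/2})$ and $o(d^{1/3})$. By Markov's inequality, each $\cE_j$ is at most $e$ times its bound outside a set of measure $e^{-r}$. If $p=o(\sqrt d/\log d)$, we may take $r=M\log d$ with any fixed $M$, so an exceptional set of measure $d^{-M}$ costs only a factor of order $\log^2d$.

\begin{theorem}\label{variance}
There is a universal $C$ such that, for log-concave $Z$, all $p<d$ and $0<t\le1$,
\[
\P(\|V_\bB\|>t)\le\frac Ct\sqrt{\frac{(p+\log^4d)\log d}{d}}.
\]
\end{theorem}

This probability is over $\bB$ and $Z$. If it equals $\delta$, then $\P(\|V_B\|>t)\le\sqrt\delta$ for all $B$ outside a set of measure $\sqrt\delta$.

\section{Examples and extensions}\label{examples}

\subsection{Examples}

The first example shows that the logarithmic range is a consequence of the assumptions of \cite{SL}, whatever the method of proof.

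\begin{example}\label{code}
For large $d$ there is a vector $Z$ that satisfies (b1a)--(b1c) and (b2) for $k=2$ and $k=4$, with $\xi=1/2$, $D=1$ and universal $\alpha,\beta$, and that has the following property. If $C\log d\le p\le d/2$, where $C$ is universal, then with probability tending to one
\[
|m_\bB|\ge\sqrt d/4,\qquad\|\Delta_\bB\|\ge d/20,\qquad\|V_\bB\|\ge1/4.
\]
\end{example}

The second example satisfies (I) and is log-concave.

\begin{example}\label{expo}
Let $Z=(z_i)$, where the $z_i+1$ are independent standard exponential variables.

(i) There is a universal $c>0$ such that, for large $d$ and $p\le c\sqrt d$,
\[
\P\big(|m_\bB|\ge cp/\sqrt d\ \text{ and }\ \|\Delta_\bB\|\ge cp^{3/2}/\sqrt d\big)\ge c.
\]

(ii) For each $\delta>0$ there is $c_\delta>0$ such that $\P(\|V_\bB\|\ge c_\delta)\ge c_\delta$ for large $d$ and $p=\lceil\delta d/\log d\rceil$.
\end{example}

Hence $o(\cdot)$ cannot be replaced by $O(\cdot)$ in any of the three polynomial ranges. For fixed $r$, the first bound of Theorem~\ref{sharp} is of the exact order, and so is the second as soon as $p\ge\sqrt{\log d}$.

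\subsection{Extensions and limitations}

The sets $\mathbb G$ can be taken to be sublevel sets of $\cE_1$ and $\cE_2$. They then depend only on the column space of $B$ and rotate with $Z$, as in \cite[Theorem 2.1(iii)]{SL}. The reduction of general covariance matrices to the standardized case in \cite[Section 3.3]{SL} therefore applies with the new bounds.

We do not claim that the exponents in Corollary~\ref{cor} are optimal. For independent components that are not log-concave, our results control $V_B$ only for $p=o(d^{1/3})$, and the true range remains open.

\section{Proofs of the theorems}\label{proofs}

We expand the conditional moments in Hermite polynomials and control the remainder with two independent copies of $Z$. The two-copy calculation goes back to \cite{HL}; see \cite{Reeves} for Gaussian matrices and \cite{Hu} for a related kernel expansion. Expressing Hermite norms through inner products of two copies is familiar from the low-degree method \cite{KWB}. Matrix concentration replaces the four-copy calculation of \cite{Leeb,SL}.

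The constants $c,C$ may change from line to line. They depend only on the parameters in the statement being proved. We use three standard facts. First, a vector $f$ of polynomials of degree at most $k$ in Gaussian variables satisfies
\begin{equation}\label{hyper}
\big\||f|\big\|_r\le(r-1)^{k/2}\big\||f|\big\|_2,\qquad r\ge2
\end{equation}
\cite[Chapter 5]{Janson}. Second, for independent standard normal $g_i$ and fixed matrices $T_i$ with at most $d^2$ rows and columns,
\begin{equation}\label{khin}
\Big\|\,\big\|\textstyle\sum g_iT_i\big\|\,\Big\|_r\le C\sqrt{r+\log d}\ \max\big\{\|\sum T_iT_i'\|,\|\sum T_i'T_i\|\big\}^{1/2}
\end{equation}
\cite{Tropp12}. Third, a Poincar\'e inequality with constant $L$ implies $\|f(Z)-\E f(Z)\|_q\le Cq\sqrt L$ for $1$-Lipschitz $f$ and $q\ge1$ \cite{GM}.

\subsection{A Gaussian reference measure}\label{reference}

Let $A$ be a $p\times d$ matrix of independent $N(0,1/d)$ variables, independent of $Z$. We may take $\bB=A'(AA')^{-1/2}$. Given $A$, conditioning on $\bB'Z$ is the same as conditioning on $AZ$. Let $x\sim N(0,I_p)$ be independent of $A$. We write $\E_x$ for integration over $x$ alone, and $\E_*,\P_*$ for the joint law of $(A,x)$.

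For use in Section~\ref{sequential}, we allow the centered law $\mu$ of $Z$ to have any covariance $\Sigma$ with $\tr\Sigma=d$ and $I/3\le\Sigma\le3I$. Put $\gamma=N(0,\Sigma)$ and
\[
\Psi_0(z)=1,\qquad\Psi_1(z)=z,\qquad\Psi_2(z)=zz'-\Sigma.
\]
Fix $j\in\{0,1,2\}$. Let $h$ be the density of $AZ$ given $A$ with respect to $N(0,I_p)$, and set
\[
F^\mu(x)=h(x)\,\E[\Psi_j(Z)\mid A,\ AZ=x].
\]
This is the density of the image of $\Psi_j\,d\mu$ under $A$, so it is linear in $\mu$.

Suppose that $\Sigma=I$. Then $m_B=Q\,\E[Z\mid B'Z]$, $P\Delta_BP=0$ and $Q\Delta_B=Q\,\E[ZZ'-I\mid B'Z]$. In particular $\|\Delta_B\|\le2\|Q\Delta_B\|$. Since $QF^\gamma=0$ for $j=1,2$, we obtain
\begin{equation}\label{reduce}
\cE_j(\bB)\le2\,\E_x\|F^\mu-F^\gamma\|,\qquad j=1,2.
\end{equation}

\subsection{The Hermite expansion and its remainder}\label{hermite}

Let $H_{\mathbf n}$, $\mathbf n\in\mathbb N_0^p$, be the orthonormal Hermite polynomials on $\R^p$, and write $|\mathbf n|$ for the degree. For a cut-off $K$ define
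\[
G^\mu_k(x)=\sum_{|\mathbf n|=k}H_{\mathbf n}(x)\int\Psi_j(z)H_{\mathbf n}(Az)\,d\mu(z),\qquad
R^\mu=\E_x\Big|F^\mu-\sum_{k\le K}G_k^\mu\Big|.
\]
Put $G_k=G_k^\mu-G_k^\gamma$. The first two moments of $\mu$ and $\gamma$ agree, so $G_0=0$ and
\begin{equation}\label{low}
\begin{aligned}
j=1:&\quad G_1=0,&G_2&=\tfrac12\kappa_3\big(\cdot,A'(xx'-I)A\big),\\
j=2:&\quad G_1=\kappa_3(\cdot,\cdot,A'x),\quad&G_2&=\tfrac12\kappa_4\big(\cdot,\cdot,A'(xx'-I)A\big).
\end{aligned}
\end{equation}
Here a matrix argument is contracted with two indices. For $z_1,z_2\in\R^d$ let
\[
\rho=z_1'z_2/d,\qquad a_i=|z_i|^2/d-1,\qquad\eps=d^{-1/2}+|\rho|+|a_1|+|a_2|,
\]
and let $\psi_j=\langle\Psi_j(z_1),\Psi_j(z_2)\rangle$. Then $|\psi_j|\le C(d\eps)^j$. Unless another law is specified, expectations of these functions are under $\mu\otimes\mu$.

\begin{proposition}\label{kernel}
The kernels $M_k(z_1,z_2)=\sum_{|\mathbf n|=k}\E_*[H_{\mathbf n}(Az_1)H_{\mathbf n}(Az_2)]$ have the generating function
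\[
\sum_{k\ge0}t^kM_k=\big((1-t\rho)^2-t^2a_1a_2\big)^{-p/2}.
\]
With $N_k=\binom{p+k-1}k$, they satisfy $|M_k|\le N_k\eps^k$ and $|M_k-N_k\rho^k|\le k^2p^{-1}N_k\eps^k$.
\end{proposition}

By orthonormality,
\begin{equation}\label{parseval}
\E_*|G_k^\mu|^2=\iint\psi_jM_k\,d\mu\,d\mu\le Cd^jN_k\,\E\eps^{k+j}.
\end{equation}
The equality also holds with $G_k$ and $\mu-\gamma$ in place of $G_k^\mu$ and $\mu$. The full Hermite series need not converge, but its partial sums approximate $F^\mu$ in $L^1$.

\begin{proposition}\label{remainder}
Assume (s), $p\le d/4$, $1\le K\le\sqrt d$ and $\E\eps^{K+j+1}<\infty$. Then, with a universal $C$,
\[
\E_*(R^\mu)^2\le(CD)^pC^Kd^{j+1/4}\,\E\eps^{K+j+1}+e^{-K}d^{-10}.
\]
\end{proposition}

\subsection{The terms of low order}

We prove Theorem~\ref{general}. Let $j\in\{1,2\}$ and $K=j+1$. Choose $c$ so small that $p\le c\log d$ implies the size restrictions of Proposition~\ref{remainder} and $(CD)^p\le d^{1/4}$. By assumption $\E\eps^{2j+2}\le Cd^{-j-1}$, and $\gamma$ satisfies the same assumptions with universal constants. Proposition~\ref{remainder} and \eqref{parseval} give
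\[
\E_*\big(\E_x|G_{j+1}|+R^\mu+R^\gamma\big)^2\le Cp^{j+1}d^{-1/2}.
\]
For $j=1$, part (i) follows from \eqref{reduce} and Markov's inequality.

For $j=2$ it remains to bound $G_1$ and $G_2$ in spectral norm. Let $r=\log d$ and fix $x$, so that the $L^r$-norms below refer to $A$. Since $A'x\sim N(0,|x|^2I/d)$, \eqref{khin} gives $\big\|\|G_1\|\big\|_r\le C\sqrt r\,\lambda|x|$. Diagonalizing $xx'-I$ gives
\[
\big\|\|G_2\|\big\|_r\le\frac{|x|^2+p}{2d}\,\big\|\|\kappa_4(\cdot,\cdot,gg')\|\big\|_r,\qquad g\sim N(0,I_d).
\]
Write $gg'=I+(gg'-I)$. For a unit vector $v$ we have $\kappa_4(v,v,I)=d\,\E[(v'Z_1)^2a_1]-2$, and
\[
\E[(v'Z_1)^2|a_1|]\le d^{-1/4}+d\,\E\big[(1+|a_1|)|a_1|;\ |a_1|>d^{-1/4}\big]\le Cd^{-1/4}.
\]
Hence $\|\kappa_4(\cdot,\cdot,I)\|\le Cd^{3/4}$.

Let $\tilde g$ be an independent copy of $g$. Then $gg'-I=\E[gg'-\tilde g\tilde g'\mid g]$, and $(g\pm\tilde g)/\sqrt2$ are independent and standard normal. Jensen's inequality and two applications of \eqref{khin} yield
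\begin{align*}
\big\|\|\kappa_4(\cdot,\cdot,gg'-I)\|\big\|_r&\le2\big\|\|\kappa_4(\cdot,\cdot,g,\tilde g)\|\big\|_r
\le C\sqrt r\,\big\|\|\kappa_4(g,\cdot,\cdot,\cdot)\|_{1|2}\big\|_r\\
&\le Cr\max\{\|\kappa_4\|_{1|3},\|\kappa_4\|_{2|2}\}\le Crd\lambda.
\end{align*}
Therefore $\E_x(\|G_1\|+\|G_2\|)$ has $L^r$-norm at most $Cp(\lambda\log d+d^{-1/4})$. It exceeds $e$ times this bound with probability at most $1/d$. This proves part (ii).\qed

\subsection{Gaussian cancellation at every order}\label{cancel}

For $p$ near $\sqrt d$, the inequality in \eqref{parseval} is too weak. The next proposition uses the cancellation between $\mu$ and $\gamma$.

\begin{proposition}\label{orders}
Suppose that $\mu$ satisfies (P), with $\Sigma$ as in Section~\ref{reference}, or that $\Sigma=I$ and $\mu$ satisfies (I) with components bounded by $d^{1/4}$. There are $C,C_1$, depending only on $L$, such that the following holds with $\zeta_k=C_1(p+k)/\sqrt d$.

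(i) $\|\eps\|_q\le Cq/\sqrt d$ for $1\le q\le\sqrt d$, under each of $\mu\otimes\mu$, $\mu\otimes\gamma$ and $\gamma\otimes\gamma$.

(ii) $\|\kappa_3\|_{1|2}\le C$, and $\E_*|G_2|^2\le Cp^2/d$ for $j=2$.

(iii) If $j\in\{1,2\}$, $k>j$ and $\zeta_k\le1$, then $\E_*|G_k|^2\le d^{(j-1)/2}\zeta_k^{\max\{k-1,\,j+1\}}$.
\end{proposition}

\begin{lemma}\label{truncate}
If $\mu$ is standardized and satisfies (I), and $d$ is large, then there is a standardized law $\tilde\mu$ that satisfies (I) with constant $CL$, has components bounded by $d^{1/4}$, and obeys $\int(1+|z|^2)\,d|\mu-\tilde\mu|\le Cd^{-1/2}$.
\end{lemma}

We prove Theorem~\ref{sharp}. For small $c$ its assumptions force $d$ to be large. Under (I), replacing $\mu$ by $\tilde\mu$ changes the right side of \eqref{reduce} by at most $Cd^{-1/2}$ for every $A$. We may therefore use Proposition~\ref{orders} in both cases.

Take $K=\lfloor c\sqrt d/r\rfloor\ge p$. If $c$ is small, then $r\zeta_k\le1/2$ for $k\le K$. Propositions~\ref{remainder} and \ref{orders}(i) give, again for small $c$,
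\begin{equation}\label{tiny}
\E_*(R^\mu+R^\gamma)^2\le Cd^3\big((Cc)^K+e^{-K}\big)\le Cd^3e^{-K}.
\end{equation}
Since $\cE_j\le4d$ always, the remainders may be capped at $4d$. Their contribution to $\|\cE_j(\bB)\|_r$ is then at most $Cd(d^3e^{-K})^{1/r}\le C/d$, because $K/r\ge cd^{1/10}/2$.

The quantity $(\E_x|G_k|^2)^{1/2}$ is the norm of a vector of polynomials of degree at most $k$ in $A$. Orthogonality in $x$, Minkowski's inequality in $L^{r/2}$ and \eqref{hyper} give
\[
\Big\|\E_x\Big|\sum_{k=j+1}^KG_k\Big|\Big\|_r^2\le\sum_{k=j+1}^Kr^k\,\E_*|G_k|^2
\le Crd^{(j-1)/2}\sum_{k=j+1}^K2^{-k}(r\zeta_k)^{j+1}\le C\,\frac{r^{j+2}p^{j+1}}d.
\]
This settles $j=1$. For $j=2$, the term $G_2$ contributes at most $Crp/\sqrt d$, by \eqref{hyper} and Proposition~\ref{orders}(ii). The term $G_1$ contributes at most $C\sqrt{p(r+\log d)/d}$, by \eqref{khin}.\qed

\subsection{Conditioning on one direction at a time}\label{sequential}

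Log-concavity is preserved by conditioning on a linear functional, so the case $p=1$ can be iterated. The argument is modeled on the covariance process in Eldan's stochastic localization \cite{Eldan,KLnotes}, which describes observations of $Z$ in Gaussian noise. The next proposition takes the place of It\^o's formula for our noiseless observations.

\begin{proposition}\label{step}
Let $d$ be large, and let $Z$ be centered and log-concave with covariance $I+U$, $\|U\|\le1/2$. Let $g\sim N(0,I/d)$ be independent of $Z$, and put $\theta=g/|g|$, $Q=I-\theta\theta'$ and $y=g'Z$. Then
\[
\Var[Z\mid g,y]-Q=Q\,(U+\Xi+Y+\tilde Y-W-mm')\,Q,
\]
where the symmetric matrices $\Xi,Y,\tilde Y,W$ and the vector $m$ are functions of $(g,y)$, and where, with a universal $C$,
\begin{gather*}
\E\Xi=0,\qquad\|\E\Xi^2\|\le C/d,\qquad\|\Xi\|\le Cd^{-1/2}\log^{3/2}d,\qquad0\le W\le2U\theta\theta'U,\\
\E Y=0,\qquad\E|Y|^2+\E\|\tilde Y\|+\E\min\{|m|^2,1\}\le C/d.
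\end{gather*}
\end{proposition}

We prove Theorem~\ref{variance}. By enlarging $C$, we may assume that $d$ is large, that $p\le d/2$, and that $t$ is below a small universal constant.

Let $Q_0=I$. Given $g_1,\dots,g_k$, draw $g_{k+1}\sim N(0,Q_k/(d-k))$ independently of $Z$, and let $Q_{k+1}$ project onto $\{g_1,\dots,g_{k+1}\}^\perp$. The normalized vectors $g_1,\dots,g_p$ form a matrix with law $\nu$. Put
\[
\mathcal F_k=\sigma(g_i,\ g_i'Z:i\le k),\qquad U_k=\Var[Z\mid\mathcal F_k]-Q_k,\qquad\tau=\min\{k:\|U_k\|>t\}.
\]
Given $\mathcal F_k$, the vector $Z$ has a log-concave density on an affine subspace of dimension $d-k\ge d/2$. On $\{\tau>k\}$, apply Proposition~\ref{step} to this conditional law after centering, and give the resulting terms the index $k$. On $\{\tau\le k\}$ set these terms to zero. The projections decrease and $U_0=0$. Hence on $\{\tau\le p\}$, with all sums over $0\le k<p$,
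\[
t<\|U_\tau\|\le\Big\|\sum\Xi_k\Big\|+\Big|\sum Y_k\Big|+\sum\|\tilde Y_k\|+\sum|m_k|^2+\Big\|\sum W_k\Big\|.
\]
We bound the probability that each term exceeds $t/5$.

The matrix Freedman inequality \cite{Tropp11} concerns a martingale of symmetric $d\times d$ matrices, started at zero, whose increments have norm at most $b$ and whose predictable quadratic variation has norm at most $v$. Its norm exceeds $s$ with probability at most $2d\exp(-s^2/(2v+2bs/3))$. Integrating this bound gives
\[
\E\Big\|\sum\Xi_k\Big\|\le C\sqrt{p\log d/d}+Cd^{-1/2}\log^{5/2}d.
\]
The second term has mean at most $C\sqrt{p/d}$, by orthogonality of martingale differences. The third has mean at most $Cp/d$. The fourth can exceed $t/5$ only if $\sum\min\{|m_k|^2,1\}$ does, and this sum has mean at most $Cp/d$. Markov's inequality handles these four terms.

For a unit vector $w$ we have $|U_kw|\le t$ on $\{\tau>k\}$. Linear functionals on the sphere are sub-Gaussian, so $\E[\exp(cd\,w'W_kw/t^2)\mid\mathcal F_k]\le2$. Multiply these bounds and take a union bound over a $1/4$-net of at most $9^d$ unit vectors. This gives $\|\sum W_k\|\le Ct^2\le t/5$ with probability at least $1-e^{-d}$. Since $\{\|U_p\|>t\}\subseteq\{\tau\le p\}$, the theorem follows.\qed

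\appendix

\section{Proofs for Section~\ref{results}}

\begin{proof}[Proof of Corollary~\ref{cor}]
Condition (b2) implies (s), with $12D$ in place of $D$. Condition (b1a) implies (m$_4$) if $k=2$ and (m$_6$) if $k=4$. Part (i) is Theorem~\ref{general}(i) with $u=d^{1/12}$. Part (ii) follows with $u=d^{1/8}$ once $\lambda$ is bounded.

Arrange $\E Z^{\otimes(n+1)}$ as a $d\times d^n$ matrix $T$. Then
\[
\|T\|^4\le\tr(TT')^2=\E\big[(Z_1'Z_2)^n(Z_2'Z_3)(Z_3'Z_4)^n(Z_4'Z_1)\big].
\]
For $n=2$ this is at most $\beta d^{2-\xi}$, by (b1c) with $g=4$ and $h=2$. For $n=3$ it is at most $\beta d^{4-\xi}$, by (b1b). The Gaussian fourth moment tensor has $\|\cdot\|_{1|3}^2=3(d+2)$. This bounds the first two terms in $\lambda$ by $Cd^{-\xi/4}$.

Let $\mathcal C$ be the covariance operator of $ZZ'$, so that $\|\kappa_4\|_{2|2}\le\|\mathcal C\|+2$. With $s_{il}=\sqrt d\,(S_4-I)_{il}$,
\[
\|\mathcal C\|^3\le\tr\mathcal C^3=d^3\,\E\prod_{1\le i<l\le3}\Big(s_{il}^2-1-\frac{s_{ii}+s_{ll}}{\sqrt d}\Big).
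\]
Expanding and using (b1b) gives $|\E\prod(s_{il}^2-1)|\le7\beta d^{-\xi}$. The other terms of the expectation are $O(d^{-1/2})$ by (b1a). Hence $\|\mathcal C\|\le Cd^{1-\xi/3}$.
\end{proof}

\section{Proofs for Section~\ref{examples}}

\begin{proof}[Proof of Example~\ref{code}]
We use the standard construction of limited independence from linear codes. Let $n=\lceil21\log_2d\rceil$. There are $u_1,\dots,u_d\in\mathbb F_2^n$ such that any twenty are linearly independent, and such that each $\omega\ne0$ has $u_i'\omega=1$ for at least $d/4$ indices. Indeed, independent uniform vectors fail with probability at most $20d^{20}2^{-n}+2^ne^{-d/8}<1$. Let $X=((-1)^{u_i'\omega})_{i\le d}$ with $\omega$ uniform. Any twenty components of $X$ are independent signs. The support of $X$ has at most $2d^{21}$ points, at mutual distances at least $\sqrt d$.

Put $Z=(X+N)/\sqrt2$ with $N\sim N(0,I)$ independent of $X$. Every marginal of a rotation of $Z$ is a mixture of Gaussians with covariance $I/2$, so (b2) holds with $D=1$. The expectations in (b1b) and (b1c), and also $\E|\sqrt d\,(S_4-I)|^{10}$, involve polynomials of degree at most twenty in each $Z_i$. They are thus the same as for fully independent components. In that case (b1b) and (b1c) hold with $\xi=1/2$ by \cite[Example 3.1]{SL}, and the tenth moment is bounded by Rosenthal's inequality.

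Estimate $X$ by the support point whose image under $\bB'$ is nearest to $\sqrt2\,\bB'Z$. Given $\bB$ and $X$, a competitor $X+v$ is preferred to $X$ with probability at most $\exp(-|\bB'v|^2/8)$. For $|v|^2\ge d$, the Beta tail bound gives $\P(|\bB'v|^2\le p/2)\le e^{-cp}$. Therefore
\[
\E\big|X-\E[X\mid\bB,\bB'Z]\big|^2\le Cd^{22}e^{-cp}\to0
\]
if $p\ge C\log d$. Given $\bB$, the vector $QN$ is independent of $(X,\bB'N)$. Hence
\[
m_\bB=Q\,\E[X\mid\bB,\bB'Z]/\sqrt2,\qquad V_\bB=\big(Q\Var[X\mid\bB,\bB'Z]Q-Q\big)/2.
\]
So $|m_\bB-QX/\sqrt2|\to0$ and $\|V_\bB\|\to1/2$ in probability. Finally, $|QX|^2\ge d/4$ with probability tending to one, and $\|\Delta_\bB\|\ge|m_\bB|^2-1$.
\end{proof}

\begin{proof}[Proof of Example~\ref{expo}]
(i) Use the expansion of Section~\ref{cancel} under (P), with $j=1$ and $r=18$, so that $\zeta_K\le1/36$. Put $G=\sum_{k=2}^KG_k$. By \eqref{tiny}, $\E_*|hm_\bB-QG|\le1/d$ for large $d$. The degree of $G_k$ in $(A,x)$ is at most $2k$, so \eqref{hyper} and Proposition~\ref{orders}(iii) give
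\[
(\E_*|G|^4)^{1/4}\le\sum_{k=2}^K3^k\zeta_k^{\max\{k-1,2\}/2}\le Cp/\sqrt d.
\]
By \eqref{low}, the $i$th component of $G_2$ is $v_i=(A_i'x)^2-|A_i|^2$, where $A_i$ is the $i$th column of $A$. Thus $\E_*v_i^2=2p(p+2)/d^2$. Changing the sign of $A_i$ preserves $G_2$ and changes the sign of $P_{il}$ for $l\ne i$. Also $\E_*P_{ii}v_i^2\le C\sqrt{p/d}\ \E_*v_i^2$, by the Cauchy--Schwarz inequality and \eqref{hyper}. Orthogonality in $x$ now gives
\[
\E_*|QG|^2\ge\E_*|QG_2|^2=\sum_i\E_*(1-P_{ii})v_i^2\ge p^2/d.
\]
By the Paley--Zygmund inequality, $\P_*(|QG|\ge p/(2\sqrt d))\ge c_0$ with $c_0>0$ universal.

For $j=0$ we have $G_0^\mu=1$ and $G_1^\mu=0$, so \eqref{parseval} and \eqref{tiny} give $\E_*|h-1|\le Cp/\sqrt d$. If $p/\sqrt d$ and $c'$ are small and $d$ is large, then each of the events
\[
|h-1|>1/2,\qquad|hm_\bB-QG|>p/(4\sqrt d),\qquad|x|<c'\sqrt p\,\|A\|
\]
has $\P_*$-probability at most $c_0/4$. Removing them leaves an event of $\P_*$-probability at least $c_0/4$. The law of $(A,AZ)$ has density $h$ with respect to $\P_*$, so it gives this event probability at least $c_0/8$. On the event, $|m_\bB|\ge p/(6\sqrt d)$ and $|PZ|\ge|AZ|/\|A\|\ge c'\sqrt p$. It remains to note that $\|\Delta_\bB\|\ge\|Q\Delta_\bB P\|=|m_\bB|\,|PZ|$.

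(ii) Split each row of $A$ into its components along and orthogonal to $Z$. This gives
\[
\sqrt d\,A'AZ/|AZ|=N+bZ,\qquad b=\big(\chi-N'Z/|Z|\big)/|Z|,
\]
where $Z$, $N\sim N(0,I)$ and $\chi\sim\chi_p$ are independent. By Chebyshev's inequality, $b>b_0:=\frac12\sqrt{p/d}$ outside an event of probability $O(1/p)$. Let $i_1$ minimize $N_i+bz_i$, and let $i_0$ minimize $w_i=N_i+b_0(z_i+1)$. The index $i_1$ is a function of $(A,AZ)$. Adding the two minimizing inequalities shows that $z_{i_1}\le z_{i_0}$ if $b>b_0$.

Given all the $w_l$, the variable $z_i+1$ has a density proportional to $\exp(-(1-b_0w_i)s-b_0^2s^2/2)$ on $s>0$. If $w_i\le0$, its mean is at most $(1-b_0w_i)^{-1}$. For large $d$ we have $\P(w_i\le-\sqrt{\log d})\ge d^{-2/3}$, so $w_{i_0}\le-\sqrt{\log d}$ outside an event of probability at most $\exp(-d^{1/3})$. Since $\|\max_i(z_i+1)\|_2\le C\log d$, the exceptional events contribute $o(1)$, and
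\[
\E(z_{i_1}+1)\le(1+\sqrt\delta/2)^{-1}+o(1).
\]
The standard deviation of a non-negative log-concave variable is at most its mean \cite{BMP}. Apply this conditionally on $(A,AZ)$ and use Markov's inequality. With probability bounded away from zero, the $i_1$th diagonal entry of $\Var[Z\mid A,AZ]$ is then at most $1-c$, where $c>0$ depends on $\delta$. Since $\max_iP_{ii}\to0$ in probability by the Beta tail bound, the claim follows.
\end{proof}

\section{Proofs for Section~\ref{hermite}}

\begin{proof}[Proof of Proposition~\ref{kernel}]
For $p=1$, the Hermite generating function shows that $M_k/k!$ is the coefficient of $u^kv^k$ in $\exp(\rho uv+a_1u^2/2+a_2v^2/2)$. Thus
\[
M_k=\sum_l\binom k{2l}\binom{2l}l\Big(\frac{a_1a_2}4\Big)^l\rho^{k-2l}.
\]
Summing first over $k$ and then over $l$ gives the formula for $p=1$. Independence of the rows of $A$ gives the $p$th power.

The generating function factors as $\prod_\pm(1-t(\rho\pm\sqrt{a_1a_2}))^{-p/2}$. Its coefficients are therefore dominated by those of $(1-t\eps)^{-p}$, which is the first bound. Its derivative with respect to $a_1a_2$ is $pt^2/2$ times the same function with $p+2$ in place of $p$. The mean value theorem gives
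\[
|M_k-N_k\rho^k|\le\frac p2\binom{p+k-1}{k-2}\eps^k=\frac{k(k-1)}{2(p+1)}N_k\eps^k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{remainder}]
Let $T=C_0(p+K+\log d)$ and $\eta=1/(4C_0)$, where $C_0\ge1$ is a universal constant. Put $\pi_T=\P(\chi^2_p>T/2)\le2^{p/2}e^{-T/8}$. Call a term \emph{negligible} if it is at most $d^2C^{p+K}\pi_T^{1/2}$ with $C$ independent of $C_0$. For large $C_0$, the negligible terms below sum to at most $e^{-K}d^{-10}$.

Split $\mu=\mu_0+\mu_1$, where $\mu_0$ is the restriction of $\mu$ to $\{|a|\le\eta\}$ and $a=|z|^2/d-1$. Then $R^\mu\le R^{\mu_0}+R^{\mu_1}$. Let $\Theta(z)^2=\sum_{|\mathbf n|\le K}H_{\mathbf n}(Az)^2$. Proposition~\ref{kernel} with $z_1=z_2=z$ and Minkowski's inequality give
\begin{equation}\label{theta}
\E_*\Theta(z)^2\le2^{p+K}(2+3|a|)^K,\qquad
\Big(\E_x\Big|\sum_{k\le K}G_k^{\mu_i}\Big|^2\Big)^{1/2}\le\int|\Psi_j|\,\Theta\,d\mu_i.
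\end{equation}
In particular $R^{\mu_1}\le\int|\Psi_j|(1+\Theta)\,d\mu_1$, and so
\[
\E_*(R^{\mu_1})^2\le C2^{p+K}d^j\int(2+3|a|)^{K+j}\,d\mu_1\le2^pC^Kd^j\,\E\eps^{K+j+1}.
\]

Now write $F=F^{\mu_0}$, $G=\sum_{k\le K}G_k^{\mu_0}$ and $\mathcal B=\{|x|^2\le T\}$. Note that $\P_*(|Az|^2>T)\le\pi_T$ if $|a|\le\eta$. By this and \eqref{theta}, the second moment of $\E_x[(|F|+|G|)1_{\mathcal B^c}]$ is negligible. Since $\E_x\langle F,G\rangle=\E_x|G|^2$,
\[
\E_x[|F-G|^21_{\mathcal B}]\le\E_x[|F|^21_{\mathcal B}]-\E_x|G|^2+2\int\langle\Psi_j(z),G(Az)\rangle1_{\{|Az|^2>T\}}\,d\mu_0.
\]
We have $|G(Az)|\le\Theta(z)(\E_x|G|^2)^{1/2}$. H\"older's inequality with exponents $4,4,2$, together with \eqref{hyper} and \eqref{theta}, shows that the last term has negligible mean.

Let $S=(z_i'z_l/d)_{i,l=1}^2$, $\delta=|z_1-z_2|/\sqrt d$ and $w=(1,1)S^{-1}(1,1)'=\delta^2/\det S$. The pair $(Az_1,Az_2)$ has law $N(0,S\otimes I_p)$. Evaluating its density at $(x,x)$ gives
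\begin{equation}\label{two}
\E_*[|F|^21_{\mathcal B}]\le\iint\psi_jM^T\,d\mu_0\,d\mu_0,\qquad
M^T=(2\pi\det S)^{-p/2}\int_{\mathcal B}e^{-(w-1)|x|^2/2}\,dx.
\end{equation}
To justify this, we first bound $M^T$. The Cauchy--Schwarz inequality gives $w\ge1/S_{11}\ge1-\eta$, hence $w-1+2\eta\ge\eta w$. Therefore
\begin{equation}\label{singular}
M^T\le e^{\eta T}(\eta\delta^2)^{-p/2}\le C^{p+K}d^{1/4}\delta^{-p}.
\end{equation}
By (s), $p\le d/4$ and a dyadic decomposition,
\begin{equation}\label{energy}
\E[\delta^{-p};\ \delta\le1/(2D)]\le C(4D)^p2^{-d/2}.
\end{equation}
Now convolve the image of $\Psi_j\,d\mu_0$ with $N(0,sI_p)$, where $0<s\le\eta^2$. For the smoothed density, Fubini's theorem gives equality in \eqref{two} with $S+sI$ in place of $S$, and the bound \eqref{singular} persists. Let $s\to0$, using Fatou's lemma on the left and dominated convergence on the right. This proves \eqref{two}.

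Up to negligible terms, we have shown that
\[
\E_*(R^{\mu_0})^2\le2\iint|\psi_j|\,\Big|M^T-\sum_{k\le K}M_k\Big|\,d\mu_0\,d\mu_0.
\]
Suppose first that $\eps\le1/4$. Then $w\ge8/5$. Since $(w-1)\det S=(1-\rho)^2-a_1a_2$, we have
\[
M^T=\P\big(\chi_p^2\le(w-1)T\big)\sum_{k\ge0}M_k.
\]
Using $N_{k+l}\le N_kN_l$, we obtain
\[
\Big|M^T-\sum_{k\le K}M_k\Big|\le(4/3)^p\big(\pi_T+N_{K+1}\eps^{K+1}\big).
\]
As $N_{K+1}\le2^{p+K}$, these pairs contribute at most $C^{p+K}d^j\,\E\eps^{K+j+1}$ plus a negligible term.

For the pairs with $\eps>1/4$, use $|\psi_j|\le Cd^j$ and $\sum_{k\le K}|M_k|\le C^{p+K}$, together with \eqref{singular} and \eqref{energy}. Their contribution is at most
\[
(CD)^pC^Kd^{j+1/4}\big(\P(\eps>1/4)+2^{-d/2}\big).
\]
Both terms in the last factor are at most $C^K\E\eps^{K+j+1}$. For the first this is Markov's inequality. For the second it follows from $\eps\ge d^{-1/2}$ and $K\le\sqrt d$.
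\end{proof}

\section{Proofs for Section~\ref{cancel}}

\begin{proof}[Proof of Proposition~\ref{orders}]
In this proof $Z_1,Z_2$ are independent, and each has law $\mu$ or $\gamma$. Put $\sigma=\sqrt d\,\rho$ and $s^2=\tr\Sigma^2/d$, and let $N\sim N(0,s^2)$. We first prove (i) and the following estimates:
\begin{align}
|\E\sigma^n-\E N^n|&\le(Cn)^nd^{-1/2},\qquad1\le n\le\sqrt d/2,\label{clt}\\
|\E\sigma^na_1a_2|&\le Cd^{-3/2},\qquad n=1,3,\label{odd}\\
\|\kappa_3\|_{1|2}+\|\kappa_4\|_{1|3}+\|\kappa_4\|_{2|2}&\le C.\label{cum}
\end{align}
Normal approximation of $\sigma$ for log-concave vectors is studied in \cite{JLV} and, by Stein kernels, in \cite{Liu}. We need the moment form \eqref{clt}.

\emph{Independent components.} Each component $z$ satisfies $\E|z|^n\le(C\sqrt n)^nd^{(n-l)/4}$ for $n\ge l$ and $l=3,4$. Hence the $d$ independent summands of $\sigma$ have $n$th absolute moment at most $(Cn)^nd^{-3/2}$ for $n\ge3$. Those of $\sqrt d\,a_i$ have $n$th absolute moment at most $(Cn)^n/d$ for $n\ge2$. For complex $|u|\le c$ it follows that
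\[
\E e^{u\sigma}=e^{u^2/2}+O(d^{-1/2}),\qquad|\E e^{u\sqrt d\,a_i}|\le C.
\]
This gives (i) and, by Cauchy's estimates, \eqref{clt}.

The variable $d^{n/2+2}\sigma^na_1a_2$ is a product of $n+2$ centered sums over the coordinates. A term of its expansion has non-zero mean only if every index occurs at least twice. For odd $n$ there are $O(d^{(n+1)/2})$ such terms, which proves \eqref{odd}. The cumulant tensors are diagonal with bounded entries, which proves \eqref{cum}.

\emph{Poincar\'e inequality.} The moment bound for Lipschitz functions gives $\big\||Z_i|-\sqrt d\,\big\|_q\le Cq$ and $\|v'Z_i\|_q\le Cq|v|$. These imply (i).

Following \cite{CFP}, apply the Riesz representation theorem to the functionals $\nabla f\mapsto\E[(Z_1)_if(Z_1)]$. This gives a matrix $\tau=\tau(Z_1)$ with $\E|\tau|^2\le Cd$ such that $\E[Z_1f(Z_1)]=\E[\tau\nabla f(Z_1)]$ for polynomials $f$. In particular $\E\tau=\Sigma$. Put $W=Z_2'\tau Z_2/d$ and $\bar W=\E[W\mid Z_1]=\tr(\tau\Sigma)/d$. Then $\E\bar W=s^2$ and $\E\bar W^2\le C$. The Poincar\'e inequality in $Z_2$ gives $\E(W-\bar W)^2\le C/d$. We have
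\[
\E\sigma^{n+1}=n\,\E[W\sigma^{n-1}]=ns^2\E\sigma^{n-1}+n\,\E[(W-\bar W)\sigma^{n-1}]+n\Cov\big(\bar W,\E[\sigma^{n-1}\mid Z_1]\big).
\]
For a polynomial $f$ and $l\ge1$, the gradient of $\E[\sigma^lf(Z_2)\mid Z_1]$ is $ld^{-1/2}\E[Z_2\sigma^{l-1}f(Z_2)\mid Z_1]$. Bessel's inequality in $Z_2$ and the Poincar\'e inequality in $Z_1$ therefore give
\begin{equation}\label{bessel}
\Var\E[\sigma^lf(Z_2)\mid Z_1]\le Cl^2d^{-1}\,\E[\sigma^{2l-2}f(Z_2)^2].
\end{equation}
With $f=1$ and (i) we obtain $|\E\sigma^{n+1}-ns^2\E\sigma^{n-1}|\le(Cn)^nd^{-1/2}$, and \eqref{clt} follows by induction. With $f=a_2$, \eqref{bessel} gives \eqref{odd}, because $a_1$ is centered and $\|a_1\|_2\le Cd^{-1/2}$.

For $Z\sim\mu$ and symmetric $M$, the Poincar\'e inequality gives $\Var(Z'MZ)\le C|M|^2$. This bounds $\|\kappa_3\|_{1|2}$ and $\|\kappa_4\|_{2|2}$. For a symmetric $3$-tensor $T$,
\[
\kappa_4(v,T)=\Cov\big(v'Z,\ T(Z,Z,Z)-3T(Z,\Sigma)\big).
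\]
The gradient of the second argument is $3T(\cdot,ZZ'-\Sigma)$. Its mean square is at most $C|T|^2$, by the bound for quadratic forms. This proves \eqref{cum}.

\emph{Part (ii).} We have $M_2=N_2\rho^2+\frac p2a_1a_2$. For $j=2$, \eqref{parseval} gives
\[
\E_*|G_2|^2=d^{-2}\big(N_2|\kappa_4|^2+\tfrac p2|\kappa_4(\cdot,\cdot,I)|^2\big).
\]
Both squared norms are at most $Cd$ by \eqref{cum}.

\emph{Part (iii).} We have $\psi_1=\sqrt d\,\sigma$ and $\psi_2=d(\sigma^2-s^2)-y_1-y_2$, where $y_i=Z_i'\Sigma Z_i-\tr\Sigma^2$ and $\|y_i\|_2\le C\sqrt d$. Let $\tilde\psi_j$ be $\psi_j$ without the terms $y_i$. Write $\zeta=C(p+k)/\sqrt d$, where $C$ may increase from line to line, and note that $N_k(Ck)^{k+2}d^{-k/2}\le\zeta^k$. For large $C_1$, the assumption $\zeta_k\le1$ keeps all moments below within the ranges of (i) and \eqref{clt}. We integrate
\[
\psi_jM_k=\tilde\psi_jN_k\rho^k+(\psi_j-\tilde\psi_j)M_k+\tilde\psi_j(M_k-N_k\rho^k)
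\]
against $(\mu-\gamma)\otimes(\mu-\gamma)$.

This measure has total mass zero. The moments of $N$ therefore cancel when \eqref{clt} is applied to the first term, which contributes at most $d^{(j-1)/2}\zeta^k$. The second term satisfies the same bound, by (i) and the Cauchy--Schwarz inequality. By (i) and Proposition~\ref{kernel}, the third contributes at most
\[
d^{j/2}k^2p^{-1}\zeta^k\le d^{(j-1)/2}(C\zeta)^{k-1}.
\]
This suffices for $k\ge j+2$. For $k=j+1$, the third term equals
\[
\tfrac p2\sqrt d\,\sigma a_1a_2\quad(j=1),\qquad\tfrac{p(p+2)}2\sqrt d\,(\sigma^3-s^2\sigma)a_1a_2\quad(j=2).
\]
By \eqref{odd} it contributes at most $Cp^j/d\le d^{(j-1)/2}\zeta^{j+1}$. Choosing $C_1$ large completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{truncate}]
Let $z$ be a component and $\delta=10Ld^{-5/2}$. The numbers $t_i=\E[z^i;\ |z|>d^{1/4}]$ satisfy $|t_i|\le\delta/10$ for $i=0,1,2$. Restrict the law of $z$ to $[-d^{1/4},d^{1/4}]$ and multiply it by $1-\delta$. Add the multiple of a uniform distribution whose moments of order $0,1,2$ are
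\[
\delta+(1-\delta)t_0,\qquad(1-\delta)t_1,\qquad\delta+(1-\delta)t_2.
\]
That uniform distribution has mean in $[-0.1,0.1]$ and variance in $[0.8,1.1]$, so it is supported in $[-2,2]$. The result is a standardized law with the required support, density and twelfth moment. Its total variation distance from the law of $z$, with weight $1+z^2$, is at most $C\delta$. Replacing the components one at a time gives the bound $Cd^2\delta=Cd^{-1/2}$.
\end{proof}

\section{Proofs for Section~\ref{sequential}}

\begin{proof}[Proof of Proposition~\ref{step}]
Let $\Sigma=I+U$ and
\[
\Pi=I-\frac{\Sigma\theta\theta'}{\theta'\Sigma\theta}=Q-v\theta',\qquad v=\frac{QU\theta}{\theta'\Sigma\theta},\qquad|v|\le1.
\]
Then $Z-\Pi Z$ is a function of $(g,y)$, and $Q\Pi=\Pi$. Put
\[
m=\Pi\,\E[Z\mid g,y],\qquad J=\Pi\,\E[ZZ'-\Sigma\mid g,y]\,\Pi',\qquad W=\frac{U\theta\theta'U}{\theta'\Sigma\theta}.
\]
We have $\Var[Z\mid g,y]=\Pi\Sigma\Pi'+J-mm'$ and $\Pi\Sigma\Pi'=Q+Q(U-W)Q$. It remains to bound $m$ and to decompose $J$. For this we may rescale $Z$ so that $\tr\Sigma=d$. This leaves $\Pi$ unchanged and multiplies $m$ and $J$ by constants of order one. The rescaled law is as in Section~\ref{reference}, and it satisfies (P) with a universal constant by \cite{BKL,KL}.

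Use the Hermite expansion with $p=1$, $A=g'$ and $K=12$. We identify $y$ with $x$, so that $\E f=\E_*[hf]$. Under $\gamma$, the vector $\Pi Z$ is independent of $y$ given $g$. Hence $\Pi F^\gamma=0$ for $j=1$ and $\Pi F^\gamma\Pi'=0$ for $j=2$. Put $T=\kappa_3(\cdot,\cdot,g)$. Propositions~\ref{remainder} and \ref{orders}, with \eqref{parseval} and \eqref{hyper} for $j=0$, give
\[
h=1+\Gamma_0+r_0,\qquad hm=\Gamma_1+r_1,\qquad hJ=\Pi T\Pi'y+\Gamma_2+r_2,
\]
where
\[
\E_*\Gamma_0^4\le Cd^{-2},\qquad\E_*|\Gamma_1|^2+\E_*|\Gamma_2|^2\le C/d,\qquad\E_*|r_j|\le Cd^{-2}.
\]
Since $\|\kappa_3\|_{1|2}\le C$, both $|\kappa_3|^2$ and $|\kappa_3(\cdot,I)|^2$ are at most $Cd$. Thus every fixed moment of $|Ty|$ is bounded under both $\P$ and $\P_*$, and
\[
\E|T\theta|^2=\frac{2|\kappa_3|^2+|\kappa_3(\cdot,I)|^2}{d(d+2)}\le C/d.
\]
As $|\Pi T\Pi'-QTQ|\le3|T\theta|$, we may change $\Gamma_2$ so that $hJ=QTQy+\Gamma_2+r_2$.

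Let $\mathcal G=\{|h-1|\le1/2\}$. We have $\E_*\min\{|h-1|,1\}^4\le Cd^{-2}$, so $\P_*(\mathcal G^c)\le Cd^{-2}$. H\"older's inequality then gives
\[
\P(\mathcal G^c)=\E_*[(1+\Gamma_0+r_0)1_{\mathcal G^c}]\le Cd^{-2}.
\]
On $\mathcal G$ we have $\min\{|m|^2,1\}\le8|\Gamma_1|^2+4|r_1|$. This proves the bound for $m$.

Next write $J-QTQy=Y_1+Y_2$, where
\[
Y_1=1_{\mathcal G}\,\frac{\Gamma_2+(1-h)QTQy}h,\qquad Y_2=1_{\mathcal G}\,\frac{r_2}h+1_{\mathcal G^c}(J-QTQy).
\]
The Cauchy--Schwarz inequality gives $\E|Y_1|^2\le C/d$ and
\[
\E|Y_2|\le\E_*|r_2|+\E_*\big[(|Ty|+|\Gamma_2|)1_{\mathcal G^c}\big]+\E\big[|Ty|1_{\mathcal G^c}\big]\le C/d.
\]
Both $J$ and $y$ have conditional mean zero given $g$. Hence $|\E Y_1|=|\E Y_2|\le C/d$.

Finally, $Ty$ is centered and $\|\E(Ty)^2\|\le3\|\E[|g|^2T^2]\|\le C/d$. Let $q=\log d$. By \eqref{khin} and $\|y\|_{2q}\le Cq$, the $L^q$-norm of $\|Ty\|$ is at most $b=Cq^{3/2}/\sqrt d$. Therefore $\E[\|Ty\|;\ \|Ty\|>eb]\le eb/d\le C/d$. Let $\Xi$ be $Ty\,1_{\{\|Ty\|\le eb\}}$ minus its mean, and put
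\[
Y=Y_1-\E Y_1,\qquad\tilde Y=Y_2+\E Y_1+Ty-\Xi.
\]
Then $J=Q(\Xi+Y+\tilde Y)Q$, and all the stated bounds hold.
\end{proof}

\end{document}
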